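\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[left=1.4in,top=1.25in,right=1.4in,bottom=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newcommand{\Na}{\mathbf{N}}
\newcommand{\Pref}{\mathcal{P}}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{axiom*}{Axiom}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Decreasing impatience: a short proof]{Decreasing impatience: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chambers, Echenique and Miller that
characterizes decreasing impatience by compound-interest convexity, by
geometric means of generalized quasi-hyperbolic discount factors, and by
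parimutuel prices. The proof is one cycle of four implications and uses no
auxiliary lemma. It also shows that the quasi-hyperbolic factors can share
the same $\beta$ and the same $\delta$.
\end{abstract}

\maketitle

\section{Introduction}

An agent has decreasing impatience if a given delay never becomes harder to
accept as it moves into the future. If she will postpone today's payment by a
month for a premium of five percent, then she will postpone next year's
payment on the same terms.

\citet{cem}, henceforth CEM, prove that three other conditions are equivalent
to this one. The agent likes to spread the maturity of an investment that earns
compound interest. Her discount factor is a geometric mean of generalized
$\beta$-$\delta$ discount factors. Her discount factor is an equilibrium price
in a market of exponential discounters. CEM compare each condition with
decreasing impatience separately, in both directions, and each comparison has
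its own technique.

We give a simpler proof of the whole theorem, based on two observations.

The first links the investment axiom directly to the market. For a discount
factor $f$, the sequence $f(t)/\delta^t$ has two meanings. It is the value of a
dollar invested until date $t$ at the gross interest rate $1/\delta$. It is
also what an exponential discounter with parameter $\delta$, facing prices $f$,
pays for one unit of utility bought at date $t$. The axiom says that this
sequence is convex. Choose $\delta$ so that its terms at $i$ and $i+1$ are
equal. A convex sequence is lowest where it is flat, so this discounter is
content to spend all her income at date $i$. One such agent for each date makes
an equilibrium. With this link, the four conditions can be arranged in a single
cycle.

The second observation concerns the geometric mean. CEM fix the weights in
advance and build a different pair $(\beta,\delta)$ for each component. It is
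easier to fix one pair and solve for the weights. The one-period ratios
$f(t+1)/f(t)$, on a suitable logarithmic scale, are the tail probabilities of a
distribution over dates, and that distribution supplies the weights.

The complete proof takes up Section~\ref{sec:proofmain} of the Appendix.
Section~\ref{sec:comparison} compares it with the original.

\medskip
\paragraph{\textbf{Related literature:}}
The model and the four-way equivalence are due to CEM, and theirs is the only
earlier proof we know. We keep three of their ingredients: an economy with one
agent per date, the exchange argument showing that equilibrium prices have
decreasing impatience, and the fact that geometric means preserve
log-convexity. Parimutuel equilibrium comes from \citet{eg}. Generalized
$\beta$-$\delta$ discounting extends the model used by \citet{laibson}; a
continuous-time relative is the two-stage exponential model of \citet{pwz}. The
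connection between decreasing impatience and log-convexity is found in
\citet{prelec}; see also \citet{ars}.

Two classical ideas lie behind the theorem. \citet{montel} showed that a
positive function is log-convex exactly when its product with every exponential
is convex. Choosing the exponential so as to equalize two values is a familiar
device in proofs of that criterion and of Hadamard's three-circles theorem, and
we borrow it. The representation of concave functions as mixtures of functions
with one kink goes back to \citet{bp}. CEM prove a discrete version as a lemma,
and our weights on positive cutoffs are a rescaling of the coefficients in that
lemma. We obtain them by the counting argument behind the usual tail-sum
formula for an expectation. Our proof does not invoke any of these results.

\section{The Model}

\subsection{Notational conventions}

Dates are elements of $\Na=\{0,1,\ldots\}$. We write $\ell^\infty_+$ and
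$\ell^1_+$ for the nonnegative sequences that are, respectively, bounded and
summable. A real sequence $a$ is \df{convex} if $2a(t)\leq a(t-1)+a(t+1)$ for
all $t\geq 1$, that is, if its increments are non-decreasing. We write
$f\propto g$ when $f$ is a positive multiple of $g$.

\subsection{Discount factors}

The setting is that of CEM. A \df{discount factor} is a non-increasing function
$f:\Na\to(0,1]$. When $f$ is summable, the utility $\sum_t f(t)x(t)$ defines a
preference $\succeq$ over streams $x\in\ell^\infty_+$. Let $\Pref$ be the set
of preferences obtained in this way. The stream that pays $z$ at date $t$, and
nothing otherwise, is written $(z,t)$.

Two sequences derived from $f$ are used throughout:
\[
d_t=\frac{f(t+1)}{f(t)},
\qquad\qquad
c_\delta(t)=\frac{f(t)}{\delta^t}\quad(0<\delta<1).
\]
The preference has \df{decreasing impatience} if $d_t$ is non-decreasing in
$t$. It is \df{exponential}, with parameter $\delta\in(0,1)$, if
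$f(t)\propto\delta^t$.

A \df{generalized $\beta$-$\delta$} discount factor has the form
\[
t\mapsto \beta^{\min\{t^*,t\}}\delta^t,
\]
with $\beta,\delta\in(0,1]$ and a cutoff $t^*\in\Na$. Allowing $t^*=0$ does not
enlarge the class: it gives $\delta^t$, as does $\beta=1$ with any cutoff.

\section{Main results}

The theorem involves one axiom and two methods of aggregation.

\begin{axiom*}[Compound-interest convexity]
Whenever $k>0$, $r>0$ and $t\geq1$,
\[
\left(\tfrac{k}{2}(1+r)^{t-1},\,t-1\right)
+\left(\tfrac{k}{2}(1+r)^{t+1},\,t+1\right)
\succeq \left(k(1+r)^t,\,t\right).
\]
\end{axiom*}

A \df{geometric mean} of finitely or countably many discount factors $f_s$ is a
function $t\mapsto\prod_s f_s(t)^{\eta_s}$, where the weights $\eta_s$ are
strictly positive and add up to one.

A \df{parimutuel economy} has finitely or countably many agents. Agent $i$ has
an exponential preference and an income $w_i>0$, and $\sum_i w_i<\infty$. An
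\df{allocation} gives each agent a stream $x_i\in\ell^\infty_+$, with
$\sum_i x_i(t)=1$ at every date. Prices $p\in\ell^1_+$ and an allocation form a
\df{parimutuel equilibrium} if each $x_i$ is a best stream for agent $i$ among
those $y\in\ell^\infty_+$ with $\sum_t p(t)y(t)\leq w_i$.

\subsection{Characterization of decreasing impatience}

The equivalence below is Theorem~1 of CEM. The last sentence is a by-product of
our proof.

\begin{theorem}\label{thm:main}
Let $\succeq$ belong to $\Pref$ and have discount factor $f$, with
$\sup_t d_t<1$. Then these four conditions are equivalent.
\begin{enumerate}
\item\label{it:di} $\succeq$ has decreasing impatience.
\item\label{it:cic} $\succeq$ obeys compound-interest convexity.
\item\label{it:gm} $f$ is proportional to a geometric mean of finitely or
countably many generalized $\beta$-$\delta$ discount factors $f_s$.
\item\label{it:pm} $f$ is the price sequence in an equilibrium of some
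parimutuel economy.
\end{enumerate}
When they hold, the factors in \eqref{it:gm} can be taken to be
$f_s(t)=\beta^{\min\{s,t\}}\delta^t$, for $s$ in a subset of $\Na$ and a single
pair $\beta,\delta\in(0,1)$.
\end{theorem}

The proof follows the cycle
\[
\eqref{it:di}\Longrightarrow\eqref{it:gm}\Longrightarrow
\eqref{it:cic}\Longrightarrow\eqref{it:pm}\Longrightarrow\eqref{it:di}.
\]

\begin{remark}
By the last sentence of the theorem, the agents being averaged in \eqref{it:gm}
need only disagree about how long the present lasts. The proof takes
$\delta=\lim_t d_t$ and $\beta=d_0$, a choice that needs no case distinction.
If $f$ is not exponential, the same argument works with $\beta=d_0/\delta$, and
the cutoff $0$ then receives no weight.
\end{remark}

\begin{remark}
Both representations are explicit. Take $f(t)=\delta^t/(1+t)$, so that
$d_t=\delta(t+1)/(t+2)$. With $\beta=d_0/\delta=1/2$, the cutoff $s\geq1$ has
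weight
\[
\eta_s=\log_2\frac{(s+1)^2}{s(s+2)}.
\]
In the market, date $i$ is bought by an agent with parameter
$\delta(i+1)/(i+2)$ and income $\delta^i/(1+i)$.
\end{remark}

\section{Discussion and conclusion}

\subsection{Comparison with the original proof}\label{sec:comparison}

CEM prove six implications, and most of their work lies in three arguments.
\begin{itemize}
\item For \eqref{it:cic}, they prove Montel's criterion for sequences by
minimizing a quadratic in the gross interest rate.
\item For \eqref{it:pm}, they write $\log f$ as an upper envelope of affine
functions. This takes an induction on each side of the point of contact and a
separate choice at date $0$.
\item For \eqref{it:gm}, they remove the exponential trend of $f$ and prove a
representation lemma for concave sequences. They then divide the trend among
infinitely many factors, and adjust the parameters of each factor to fit its
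weight.
\end{itemize}

Here the first two arguments are replaced by one observation, that a convex
sequence is minimized at two equal consecutive terms. In particular, the harder
half of Montel's criterion, from \eqref{it:cic} to \eqref{it:di}, needs no
proof of its own. It follows from the two implications about markets. The third
argument becomes a telescoping sum. Since the weights add up to one and all
factors have the same $\beta$ and $\delta$, nothing remains to be divided or
adjusted.

\subsection{The bound on one-period ratios}

CEM point out that the assumption $\sup_t d_t<1$ serves to keep the parameters
in \eqref{it:gm} below one, and that a strictly decreasing $f$ suffices for the
other equivalences. The cycle shows exactly what the assumption contributes.

\begin{proposition}\label{prop:bound}
Conditions \eqref{it:di}--\eqref{it:pm} are equivalent for every preference in
$\Pref$. When they hold, the factors in \eqref{it:gm} can be chosen summable if
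and only if $\sup_t d_t<1$.
\end{proposition}

\subsection{Conclusion}

The characterizations of CEM can all be read off two sequences. The ratios $d_t$
give the weights of the geometric mean and the parameters of the traders. The
sequence $c_\delta$ expresses both the investor's axiom and the trader's
problem, which is why one argument can serve for both.

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

With $\delta=1/(1+r)$, the two streams in the axiom have utilities
$\frac k2[c_\delta(t-1)+c_\delta(t+1)]$ and $k\,c_\delta(t)$. So \eqref{it:cic}
says precisely that $c_\delta$ is convex for every $\delta\in(0,1)$.

\step{\eqref{it:di} implies \eqref{it:gm}.}
Let $\beta=d_0$ and $\delta=\lim_t d_t$, both in $(0,1)$, and define $q_t$ by
$d_t=\beta^{q_t}\delta$. The ratio $d_t/\delta$ is at least $\beta$ and
increases weakly to $1$, so $1\geq q_0\geq q_1\geq\cdots$ and $q_t\to0$. Hence
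the numbers
\[
\eta_0=1-q_0,\qquad \eta_s=q_{s-1}-q_s\quad(s\geq1)
\]
are nonnegative, add up to one, and satisfy $q_u=\sum_{s>u}\eta_s$. The sum
$q_0+\cdots+q_{t-1}$ thus counts each $\eta_s$ exactly $\min\{s,t\}$ times, and
\[
\frac{f(t)}{f(0)}=d_0\cdots d_{t-1}
=\beta^{q_0+\cdots+q_{t-1}}\delta^t
=\prod_{s:\,\eta_s>0}\left(\beta^{\min\{s,t\}}\delta^t\right)^{\eta_s}.
\]
This also proves the last sentence of the theorem.

\step{\eqref{it:gm} implies \eqref{it:cic}.}
Each $\log f_s$ is convex, being a linear function plus a nonpositive multiple
of a concave function $t\mapsto\min\{t^*,t\}$. So, for any $\delta\in(0,1)$,
\[
\log c_\delta(t)=\text{constant}-t\log\delta+\sum_s\eta_s\log f_s(t)
\]
is convex; the series converges because $f(t)>0$. Therefore, for $t\geq1$,
\[
2c_\delta(t)\leq 2\sqrt{c_\delta(t-1)\,c_\delta(t+1)}
\leq c_\delta(t-1)+c_\delta(t+1).
\]

\step{\eqref{it:cic} implies \eqref{it:pm}.}
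For each $i\in\Na$, let agent $i$ have parameter $d_i\in(0,1)$, income $f(i)$
and stream $x_i=(1,i)$. The incomes are positive and summable, the streams form
an allocation, and at prices $f$ each stream costs its owner's income.

Fix $i$ and put $\delta=d_i$, so that $c_\delta(i+1)=c_\delta(i)$. By convexity,
the earlier increments of $c_\delta$ are nonpositive and the later ones are
nonnegative. Thus $c_\delta(t)\geq c_\delta(i)$ for all $t$. Any stream $y$
that agent $i$ can afford then gives her utility
\[
\sum_t\delta^t y(t)=\sum_t\frac{f(t)y(t)}{c_\delta(t)}
\leq\frac{f(i)}{c_\delta(i)}=\delta^i,
\]
and $\delta^i$ is her utility from $x_i$.

\step{\eqref{it:pm} implies \eqref{it:di}.}
Fix $t\geq1$. Some agent consumes an amount $z>0$ at date $t$; let $\delta$ be
her parameter. At no extra cost she could exchange this amount for
$zf(t)/f(u)$ additional units at another date $u$. Her stream is optimal, so
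$\delta^u f(t)/f(u)\leq\delta^t$. Taking $u=t-1$ and $u=t+1$ gives
$d_{t-1}\leq\delta\leq d_t$. \qed

\subsection{Proof of Proposition~\ref{prop:bound}}

Since $f$ is non-increasing, $d_t\leq1$ for all $t$. Condition \eqref{it:gm}
allows $\delta=1$, so the cycle above needs only that $d_0<1$ under
\eqref{it:di}, and that every $d_i<1$ under \eqref{it:cic}. Under
\eqref{it:di}, $d_0=1$ would make $f$ constant. Under \eqref{it:cic},
$f=\lim_{\delta\uparrow1}c_\delta$ is convex, so $d_i=1$ would give
$f(t)\geq f(i)>0$ for all $t$. Both contradict the summability of $f$, and the
equivalence follows.

Now suppose that the conditions hold. If $\sup_t d_t<1$, then
Theorem~\ref{thm:main} provides summable factors. Conversely, let
$f\propto\prod_s f_s^{\eta_s}$ as in \eqref{it:gm}, and let $f_j$ be summable,
so that its parameter $\delta_j$ is below one. Every $f_s$ is non-increasing,
and $f_j(t+1)/f_j(t)\leq\delta_j$. Hence $d_t\leq\delta_j^{\eta_j}<1$ for all
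$t$. \qed

\end{document}
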